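# A short proof of the finite-mixture filtering theorem by Newton interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papaspiliopoulos and Ruggiero proved that the optimal filter of a hidden Markov model is an explicit finite mixture, computable at polynomial cost, when the observations are conjugate and the signal is reversible and dual to a pure death process modulated by a deterministic flow. We give a short, self-contained proof. The generator of the death process satisfies a one-line identity, and inserting it into Newton's interpolation formula gives the weights in every dimension $K$ at once. The same formula is also an algorithm. It processes $n$ observations in $O(n^{K+2})$ operations, where the original argument gives $O(n^{2K+1})$.

## 1. The theorem

The signal $X_t$ is a Markov process on $\mathcal X$ with transition kernel $P_t$. At times $t_0<t_1<\cdots$ we observe $Y_0,Y_1,\dots$. Given the signal, these are independent, and $Y_n$ has density $f_x(\cdot)$ with $x=X_{t_n}$. If $X_{t_0}$ has law $\nu$, the filtering distributions $\nu_n=\mathcal L(X_{t_n}\mid Y_0,\dots,Y_n)$ satisfy
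$$\nu_0=\phi_{Y_0}(\nu),\qquad \nu_n=\phi_{Y_n}\big(\psi_{t_n-t_{n-1}}(\nu_{n-1})\big).$$
Here the *prediction* is $\psi_t(\xi)=\xi P_t$, and the *update* $\phi_y(\xi)$ is $f_x(y)\,\xi(dx)$ normalised to mass one.

Fix $K\ge0$. For $m\in\mathbb Z_+^K$, call $|m|=\sum_jm_j$ the *level* of $m$. Let $e_1,\dots,e_K$ be the unit vectors. Order $\mathbb Z_+^K$ coordinatewise, and write $[0,b]=\{m:m\le b\}$.

Let $\pi$ be a $\sigma$-finite measure on $\mathcal X$, and let $\Theta$ be a subset of a Euclidean space. Let $h\ge0$ be such that
$$\pi_{m,\theta}(dx)=h(x,m,\theta)\,\pi(dx)$$
is a probability measure for all $m\in\mathbb Z_+^K$ and $\theta\in\Theta$. We assume the following.

**A1 (reversibility).** $\pi(dx)P_t(x,dx')=\pi(dx')P_t(x',dx)$.

**A2 (conjugacy).** There are maps $u$ and $T$ such that
$$f_x(y)\,\pi_{m,\theta}(dx)=\ell(m,\theta,y)\,\pi_{u(y,m),T(y,\theta)}(dx),$$
where $\ell(m,\theta,y)$ is the marginal density of $y$.

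**A3 (duality).** For $\theta\in\Theta$, let $\theta_t$ be the unique solution of $\dot\theta_t=r(\theta_t)$ with $\theta_0=\theta$. Let $M_t$ jump from $m$ to $m-e_j$ at rate $\rho(\theta_t)\lambda(|m|)m_j$, where $\rho\ge0$ is continuous and $\lambda\ge0$ is nondecreasing. Write $p_{m,m'}(t;\theta)$ for its transition probabilities from time $0$ to time $t$. We assume that for all $m,\theta,t$,
$$\mathbb E^x\,h(X_t,m,\theta)=\sum_{m'\le m}p_{m,m'}(t;\theta)\,h(x,m',\theta_t)\qquad\text{for $\pi$-almost every }x.$$

Assumptions A1–A3 of [1] imply these. That paper also requires $h$ to be bounded in $x$ and duality to hold at every $x$.

Put
$$\lambda_k=k\lambda(k),\qquad \tau=\int_0^t\rho(\theta_s)\,ds.$$
Suppose $\lambda(1)>0$, so that $0=\lambda_0<\lambda_1<\cdots$. The explicit formula of [1] presupposes this, because it divides by differences of the $\lambda_k$. The case $\lambda(1)=0$ is covered at the end of Section 3. For $0\le k\le d$, define
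$$C_{d,k}=\sum_{j=0}^k\frac{e^{-\tau\lambda_{d-j}}}{\prod_{0\le s\le k,\ s\ne j}(\lambda_{d-s}-\lambda_{d-j})}.\tag{1}$$
Empty products equal $1$.

**Theorem.** Assume A1–A3.

**(a) Weights.** For $0\le i\le m$, with $d=|m|$ and $k=|i|$,
$$p_{m,m-i}(t;\theta)=C_{d,k}\,\Big(\prod_{s=0}^{k-1}\lambda_{d-s}\Big)\,\frac{\binom{m_1}{i_1}\cdots\binom{m_K}{i_K}}{\binom dk}.$$

**(b) Finite mixtures.** Let $\xi=\sum_mw_m\pi_{m,\theta}$, where $w$ is a finitely supported probability vector. Then
$$\psi_t(\xi)=\sum_{m'}\Big(\sum_{m\ge m'}w_m\,p_{m,m'}(t;\theta)\Big)\pi_{m',\theta_t},$$
and, whenever the update is defined,
$$\phi_y(\xi)=\frac{\sum_mw_m\,\ell(m,\theta,y)\,\pi_{u(y,m),T(y,\theta)}}{\sum_mw_m\,\ell(m,\theta,y)}.$$
Thus if $\nu$ is such a finite mixture, so is every $\nu_n$.

**(c) Size and cost.** Suppose $\nu=\pi_{m^*,\theta^*}$ and $u(y,m)=m+N(y)$, with $N(y)\in\mathbb Z_+^K$. Put
$$b^{(n)}=m^*+N(Y_0)+\dots+N(Y_n),\qquad d_n=|b^{(n)}|.$$
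The prediction from $\nu_n$ is indexed by the box $[0,b^{(n)}]$, and $\nu_n$ is indexed by a subset of it. The box has at most $(1+d_n/K)^K$ points, or one point if $K=0$.

For fixed $K$, the weights of $\nu_0,\dots,\nu_n$ can be computed in $O\big((n+1)(1+d_n)^{K+1}\big)$ operations. This is $O(n^{K+2})$ when $d_n=O(n)$, and $O(n)$ when $K=0$.

An operation means an arithmetic operation, an exponential, or an evaluation of one of the model's functions $\lambda,\ell,N,T,\theta_t,\tau$. The count is in exact arithmetic. By the ergodic theorem, $d_n=O(n)$ almost surely when the observations are stationary and $\mathbb E|N(Y_0)|<\infty$.

## 2. Earlier proofs and what is new

Apart from the sharper cost bound, the theorem consists of Propositions 2.1, 2.2, 2.3 and 2.5 of Papaspiliopoulos and Ruggiero [1]. Our $C_{d,k}$ is their $C_{d,d-k}(t)$, with the sign $(-1)^k$ moved into the denominators. Their work generalises the computable filters of Chaleyat-Maurel and Genon-Catalot [2, 3]. Later papers extend or use it [4, 5, 6, 7].

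Part (b) was already short, and I keep the argument of [1] for it. The substantial calculation is (a), for which I know two earlier routes.

1. **The proof in [1].** It writes the one-dimensional transition probability as an iterated integral over jump times. It expands the integral along a binary tree and collects the leaves using a rational identity from [3]. It then passes to dimension $K$ by conditioning.

2. **The classical route.** This is sketched in [1] after Proposition 2.1, and it is the simplest earlier argument I know. After a time change, one shows that $|M_t|$ is a one-dimensional death process, and that its holding times are independent of the order of removals. One then solves that process. This gives Bateman's formula [8], proved by convolving exponentials, by inverting a Laplace transform, or by computing left and right eigenvectors [9, Lemma 5.1]. An urn count finishes the proof.

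The proof below keeps the time change and the urn count, and replaces everything between them by identity (2) and polynomial interpolation. It needs no reduction to one dimension, independence argument, convolution, transform or eigenvector calculation. Nor does the answer have to be known in advance: (1) appears as the leading coefficient of a Lagrange polynomial.

The same formula gives the cost bound. In [1], prediction on a box $B=[0,b]$ costs $O(|B|^2)$. Here it costs $O((1+|b|)\,|B|)$. When $d_n=O(n)$, the bound in [1] sums to $O(n^{2K+1})$. A remark there quotes $O(n^{2K})$ for the total, but that is the order of the last summand. Part (c) justifies the quoted figure for $K=2$ and improves it for $K\ge3$. For $K=1$, both arguments give $O(n^3)$.

Newton's formula for a matrix exponential is classical [10, 11], and it is proved below in full. Sparse generators have also been used to approximate matrix exponentials in population genetics, for example in [12]. What is new, to my knowledge, is the use of (2) with Newton's formula to obtain both (a) and the cost bound in (c).

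## 3. Proof of the theorem

In matrix expressions, a scalar stands for that multiple of the identity.

**Lemma (Newton's formula).** Let $Q$ be a square matrix with $\prod_{s=0}^d(Q-z_s)=0$, where $z_0,\dots,z_d$ are distinct. Then
$$e^{\tau Q}=\sum_{k=0}^dc_k\prod_{s<k}(Q-z_s),\qquad c_k=\sum_{j\le k}\frac{e^{\tau z_j}}{\prod_{s\le k,\ s\ne j}(z_j-z_s)}.$$

*Proof.* The Lagrange polynomial
$$R_k(z)=\sum_{j\le k}e^{\tau z_j}\prod_{s\le k,\ s\ne j}\frac{z-z_s}{z_j-z_s}$$
agrees with $e^{\tau z}$ at $z_0,\dots,z_k$, and its coefficient of $z^k$ is $c_k$. Put $R_{-1}=0$. Then $R_k-R_{k-1}$ vanishes at $z_0,\dots,z_{k-1}$, so it equals $c_k\prod_{s<k}(z-z_s)$. The asserted sum is therefore $R_d(Q)$. This equals $e^{\tau Q}$, because $e^{\tau z}-R_d(z)$ is $\prod_{s\le d}(z-z_s)$ times an entire function. ∎

### The identity

Fix a box $B=[0,b]$ and put $d=|b|$. The process $M$ cannot leave $B$. We use row vectors indexed by $B$, with standard basis $(\delta_m)$.

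Regard $m$ as an urn with $m_j$ balls of colour $j$, and let $S$ be the matrix that removes one ball uniformly at random:
$$\delta_mS=\sum_{j:\,m_j>0}\frac{m_j}{|m|}\,\delta_{m-e_j},\qquad \delta_0S=0.$$
The rate matrix of $M$ at time $t$ is $\rho(\theta_t)Q$, where $\delta_mQ=\lambda_{|m|}(\delta_mS-\delta_m)$. The forward equation $\dot p=\rho(\theta_t)\,pQ$ gives $p(t;\theta)=e^{\tau Q}$.

Rearranged, the definition of $Q$ says that
$$v\,(Q+\lambda_k)=\lambda_k\,vS\qquad\text{for every $v$ supported on level $k$.}\tag{2}$$
Now $S$ lowers the level by one, and $Q$ never raises it. So $Q+\lambda_k$ sends vectors supported on levels $\le k$ to vectors supported on levels $\le k-1$. Hence
$$(Q+\lambda_d)(Q+\lambda_{d-1})\cdots(Q+\lambda_0)=0.$$
The lemma, with $z_s=-\lambda_{d-s}$, now gives for every vector $w$
$$w\,e^{\tau Q}=\sum_{k=0}^dC_{d,k}\,v_k,\qquad\text{where }v_0=w,\quad v_{k+1}=v_k\,(Q+\lambda_{d-k}).\tag{3}$$

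### Part (a)

Take $b=m$ and $w=\delta_m$ in (3). Applying (2) $k$ times gives
$$v_k=\Big(\prod_{s<k}\lambda_{d-s}\Big)\,\delta_mS^k.$$
This vector is supported on level $d-k$, so only the term $k=|i|$ contributes to the entry at $m-i$. The vector $\delta_mS^k$ is the law of the urn after a uniformly chosen set of $k$ balls is removed. Of the $\binom dk$ such sets, $\prod_j\binom{m_j}{i_j}$ leave $m-i$. This proves (a).

### Part (b)

For $g\ge0$, A1 gives
$$\int_x g(x)\,\pi(dx)P_t(x,dx')=\pi(dx')\int_x g(x)\,P_t(x',dx)=\mathbb E^{x'}[g(X_t)]\,\pi(dx').$$
Take $g=\sum_mw_mh(\cdot,m,\theta)$ and apply A3 to get the prediction formula. For the update, multiply $\xi$ by $f_x(y)$, apply A2 to each term, and normalise. Both sums are finite.

### Part (c)

Prediction replaces an index set by the set of all points below its members. Update translates it by $N(y)$. By induction, the index set of $\nu_n$ has greatest element $b=b^{(n)}$, so the prediction from $\nu_n$ is indexed by $B=[0,b]$. With $d=d_n$, the arithmetic–geometric mean inequality gives, as in [1],
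$$|B|=\prod_j(1+b_j)\le(1+d/K)^K.$$

Compute the predicted weights $we^{\tau Q}$ by (3). Each row of $Q$ has at most $K+1$ nonzero entries, so each of the $d+1$ vectors $v_k$ costs $O(|B|)$ operations.

Each coefficient $C_{d,k}$ costs $O(d+1)$ operations. Indeed, passing from $k-1$ to $k$ in (1) divides each old term by one more factor and adds one new term.

Since $d+1\le|B|$, a prediction costs $O((d+1)|B|)$. An update costs $O(|B|)$. As $d_n$ is nondecreasing, summing over the observations proves (c). ∎

**The case $\lambda(1)=0$.** Let $k_0$ be the largest $k\le d$ with $\lambda_k=0$. Then $\lambda_{k_0}<\dots<\lambda_d$, and $Q$ annihilates vectors supported on levels $\le k_0$. So $(Q+\lambda_d)\cdots(Q+\lambda_{k_0})=0$ already, and (3) holds with the sum stopped at $d-k_0$. Parts (b) and (c) are unchanged. Part (a) holds for $|i|\le d-k_0$, and the remaining probabilities are zero.

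## 4. Complement: checking duality for diffusions

The proof of the theorem is complete. This section recovers the three applications in [1].

There, A3 is deduced from an identity between generators, using a semigroup criterion of Jansen and Kurt [13]. The domain conditions of that criterion exclude part of the parameter range in two examples, as [1, Section 4] points out. We need A3 only almost everywhere, so the standard supermartingale bound and a comparison of total masses suffice.

**Proposition.** Let $\mathcal X$ be a subset of a Euclidean space. Suppose that from each starting point, $X$ is an $\mathcal X$-valued solution, for all time, of an Itô equation with differential operator $\mathcal A$, and that A1 holds. Let $\theta_t,\rho,\lambda$ be as described in A3, with $r$ continuous. Suppose each $h(\cdot,m,\cdot)$ extends to a $C^2$ function on a neighbourhood of $\mathcal X\times\Theta$, and that
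$$\mathcal Ah(x,m,\theta)=\rho(\theta)\lambda(|m|)\sum_{j:\,m_j>0}m_j\big[h(x,m-e_j,\theta)-h(x,m,\theta)\big]+r(\theta)\cdot\nabla_\theta h(x,m,\theta).\tag{4}$$
Then A3 holds.

*Proof.* Let $g(s,x)=\sum_{m'\le m}p_{m,m'}(s;\theta)\,h(x,m',\theta_s)$. The forward equation and (4) give $\partial_sg=\mathcal Ag$. By Itô's formula, $g(t-s,X_s)$ for $0\le s\le t$ is a nonnegative local martingale, and hence a supermartingale. Therefore
$$\mathbb E^x\,h(X_t,m,\theta)\le g(t,x).$$
The left side has $\pi$-integral $1$, because A1 makes $\pi$ invariant. So does the right side, which is a mixture of probability densities. Equality follows $\pi$-almost everywhere. ∎

In each example below, A1 and A2 are classical, so only (4) needs checking.

**Wright–Fisher signal, multinomial observations.** On the simplex, let $\pi$ be Dirichlet$(\alpha_1,\dots,\alpha_K)$ and
$$\mathcal A=\tfrac12\sum_j(\alpha_j-|\alpha|x_j)\partial_j+\tfrac12\sum_{j,k}x_j(\delta_{jk}-x_k)\partial_j\partial_k.$$
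Take $h=x^m/Z_m$, where $Z_m=\int x^m\,d\pi$. Differentiation gives
$$\mathcal Ax^m=\tfrac12\sum_jm_j(\alpha_j+m_j-1)x^{m-e_j}-\tfrac12|m|(|\alpha|+|m|-1)x^m.$$
Also $Z_m/Z_{m-e_j}=(\alpha_j+m_j-1)/(|\alpha|+|m|-1)$. So (4) holds with no parameter $\theta$, with $\rho=1$, and with $\lambda(k)=(|\alpha|+k-1)/2$ for $k\ge1$.

**Cox–Ingersoll–Ross signal, Poisson observations.** Let $\mathcal A=2\sigma^2[x\partial^2+(\alpha-\beta x)\partial]$ and $\pi=\mathrm{Gamma}(\alpha,\beta)$, with rate $\beta$. Take $\pi_{m,\theta}=\mathrm{Gamma}(\alpha+m,\theta)$, so that
$$h=\frac{\Gamma(\alpha)\,\theta^{\alpha+m}}{\Gamma(\alpha+m)\,\beta^\alpha}\,x^me^{-(\theta-\beta)x}.$$
For $x>0$, differentiation gives
$$\frac{\mathcal Ah}{2\sigma^2h}=m\theta\Big[\frac{\alpha+m-1}{\theta x}-1\Big]+\theta(\beta-\theta)\Big[\frac{\alpha+m}{\theta}-x\Big].$$
For $m\ge1$ the first bracket is $h(x,m-1,\theta)/h-1$. The second is $\partial_\theta h/h$. So (4) holds, at $x=0$ by continuity, with $\lambda=2\sigma^2$, $\rho(\theta)=\theta$ and $r(\theta)=2\sigma^2\theta(\beta-\theta)$. This covers every $\theta>0$, whereas the generator argument in [1] is restricted to $\theta\ge\beta$. The resulting filter was first obtained in [2].

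**Ornstein–Uhlenbeck signal, Gaussian observations.** Let $\mathcal A=\sigma^2[\partial^2-\alpha^{-1}(x-\gamma)\partial]$ and $\pi=\mathcal N(\gamma,\alpha)$. Take $K=0$, $\theta=(\mu,\omega)$ and $\pi_\theta=\mathcal N(\mu,\omega)$. With $a=(x-\mu)/\omega$,
$$\frac{\mathcal Ah}{\sigma^2h}=\frac{\gamma-\mu}{\alpha}\,a+\Big(1-\frac\omega\alpha\Big)\Big(a^2-\frac1\omega\Big),\qquad \frac{\partial_\mu h}{h}=a,\qquad \frac{\partial_\omega h}{h}=\frac12\Big(a^2-\frac1\omega\Big).$$
So (4) holds with $r(\mu,\omega)=\sigma^2\big((\gamma-\mu)/\alpha,\ 2(1-\omega/\alpha)\big)$. This covers every $\omega>0$, whereas the generator argument in [1] is restricted to $\omega<\alpha$. The theorem then gives the Kalman filter, at linear cost.
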